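# The Painlevé test as a sufficient condition, and the growth of higher Painlevé transcendents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba's extended Painlevé test decides when a quasi-homogeneous system with lower-order terms has a family of local Laurent solutions. We prove a global theorem, valid in every dimension. Under an algebraic hypothesis on the leading part, all solutions are meromorphic if and only if this holds for the leading part and the principal balances pass the test. No Lax pair is used, and the lower balances pass automatically. The method also bounds the growth of solutions. In particular, every solution of the $2n$-th order first Painlevé equation has Nevanlinna characteristic $\asymp R^{(2n+3)/(n+1)}$, which proves a conjecture of Shimomura.

## 1. Introduction

### 1.1 Setting

Give $x_1,\dots,x_m$ positive integer weights $p_1,\dots,p_m$. "Homogeneous" always refers to these weights. Put
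$$P=\operatorname{diag}(p_i),\qquad \lambda\cdot x=(\lambda^{p_i}x_i)_i,\qquad \|x\|=\max_i|x_i|^{1/p_i}.$$
On a simply connected domain $D\subset\mathbb C$ consider
$$dx/dz=F(x,z)=f(x)+g(x,z).\tag{E}$$
Here $f_i$ is a homogeneous polynomial of weight $p_i+1$, and $g_i$ is a polynomial in $x$ of weight at most $p_i$ with coefficients holomorphic in $D$. This class contains the systems of [C1]. The *truncated system* is $y'=f(y)$, considered on $\mathbb C$. A system has the *Painlevé property* if every local solution extends meromorphically to the whole domain.

A *balance* is a vector $c\ne0$ with $Pc+f(c)=0$. Its (Kovalevskaya) *exponents* are the eigenvalues of $K=P+Df(c)$. One of them is $-1$, with eigenvector $Pc$. The balance is *principal* if the other $m-1$ are positive integers, and *lower* otherwise.

Substituting $x=T^{-1}\cdot(c+\sum_{k\ge1}a_kT^k)$, where $T=z-\zeta$, into (E) gives equations
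$$(k-K)a_k=R_k(a_1,\dots,a_{k-1};\zeta).\tag{1}$$
We say that $c$ *passes the test* if $K$ is diagonalizable and, for all $\zeta\in D$ and all $k$, every solution of the first $k-1$ equations extends to a solution of the $k$-th. Only the finitely many $k$ that are exponents impose a condition.

We write $\mathsf n(R,\cdot)$, $\mathsf m(R,\cdot)$ and $\mathsf T(R,\cdot)$ for the number of poles, the proximity function and the Nevanlinna characteristic.

### 1.2 Previous results

Chiba [C1, Prop. 3.5] characterized the existence of a full family of convergent Laurent solutions at a given balance, by linearizability on an unstable manifold. This result is local, as is the regularization of principal balances by Hu and Yan [HY]. Chiba's construction of the space of initial conditions assumes the Painlevé property. In the later papers [C2, C3] the test is still only a necessary condition for that property.

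Sufficiency of the resonance conditions is known for classes of second-order equations and planar Hamiltonian systems, even with algebraic singularities allowed (Filipuk–Halburd [FH], Kecker [K]; see also [DK]). For autonomous integrable systems, Adler and van Moerbeke [AvM] characterized algebraic complete integrability through Laurent solutions. For non-autonomous systems of arbitrary order, the proofs I know use a special structure, such as isomonodromy or a soliton hierarchy. In this way the first and second Painlevé hierarchies are known to have the Painlevé property [Sh3, DSS].

Shimomura [Sh1] and Steinmetz [St] proved that solutions of $\mathrm P_{\rm I},\mathrm P_{\rm II},\mathrm P_{\rm IV}$ have order at most $5/2,\,3,\,4$. For the $2n$-th order first Painlevé equation, Shimomura [Sh2] proved that the order is at least $(2n+3)/(n+1)$ and conjectured equality. I know of no earlier proof for $n\ge2$.

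### 1.3 New results

Our hypothesis concerns $f$ alone.

**Hypothesis (N).** The truncated system has homogeneous polynomial first integrals $H_1,\dots,H_J$ ($J\ge0$), of weights $h_j\geq 1$, whose common zero set $\mathcal N$ satisfies:

- **(N1)** $f$ has no zero in $\mathcal N\setminus\{0\}$;
- **(N2)** every solution of the truncated system lying in $\mathcal N$ is an algebraic function.

Condition (N1) follows from Chiba's condition (S), which says $f^{-1}(0)=\{0\}$. Hypothesis (N) holds for all the examples in [C1], and (N2) holds for Liouville integrable $f$ under a nondegeneracy condition (Proposition 3 and §6).

A pole $t_0$ of a solution $y$ has *type* $c$ if $(t-t_0)\cdot y(t)\to c$. The solution has *type $c$ at infinity* if $t\cdot y(t)\to c$ as $t\to\infty$. For balances $c,c'$, write $c\succ c'$ if some rational solution of the truncated system has type $c$ at infinity and at least two distinct poles, one of which has type $c'$. Consider three conditions.

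- **(T1)** All exponents of all balances are nonzero integers.
- **(T2)** Every principal balance passes the test.
- **(T3)** There is no cycle $c_1\succ\dots\succ c_k\succ c_1$ with $k\ge1$.

Only (T2) involves $g$.

**Theorem A.** *Assume (N). The following are equivalent.*

*(a) The system (E) has the Painlevé property.*

*(b) The truncated system has the Painlevé property, and (T2) holds.*

*(c) Conditions (T1), (T2) and (T3) hold.*

*Condition (T3) is automatic if $1$ is never an exponent and some homogeneous polynomial of weight $2$ is positive at every balance.*

The next theorem needs no integrability. Under (S) one may take $J=0$.

**Theorem B.** *Assume (N1), and either (a) or (b). Then every balance $c$, principal or lower, passes the test, and its exponents $\kappa_1,\dots,\kappa_m$ are nonzero integers. Let $v_1,\dots,v_m$ be a corresponding eigenbasis of $K$. For each $\zeta_0\in D$ there is a map $\Psi(\xi,T,\zeta)$, holomorphic near $(0,0,\zeta_0)$, with $\Psi(\xi,0,\zeta)=c+\sum\xi_jv_j+O(|\xi|^2)$, such that*
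$$x(\zeta+T)=T^{-1}\cdot\Psi(\alpha_1T^{\kappa_1},\dots,\alpha_mT^{\kappa_m},T,\zeta)\tag{2}$$
*solves (E) wherever the right side is defined.*

Series of this kind appear formally in [CFP] and in [C1, Lemma 3.6]. In [C1] they may contain logarithms, and convergence is proved only when the parameters belonging to exponents with nonpositive real part vanish.

**Theorem C.** *Let $D=\mathbb C$, give $z$ a positive integer weight $r$, and let each $F_i$ be a polynomial in $(x,z)$ of weight at most $p_i+1$. Assume (N) and the Painlevé property. Suppose there are polynomials $I_j(x,z)$ of weight at most $h_j$ such that*

- *$I_j(x,0)-H_j(x)$ has weight less than $h_j$;*
- *the derivative of $I_j$ along (E) has weight at most $h_j-r$.*

*Then every solution satisfies*
$$\mathsf m(R,x_i)=O(\log R),\qquad \mathsf n(R,x_i)+\mathsf T(R,x_i)=O(R^{2+2/r}).$$

Define differential polynomials by $\mathcal L_0=1$ and $\mathcal L_{j+1}'=(\partial^3-8u\partial-4u')\mathcal L_j$, with zero constants of integration. The $2n$-th order members of the first and second Painlevé hierarchies are
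$$\mathcal L_{n+1}[u]=-4z,\tag{$\mathrm P_{\rm I}^n$}$$
$$(\partial+2w)(\mathcal L_n[u]-z)=\beta,\qquad u=\tfrac12(w^2-w'),\quad\beta\in\mathbb C.\tag{$\mathrm P_{\rm II}^n$}$$

**Theorem D.** *Let $n\ge1$.*

1. *Every solution of $(\mathrm P_{\rm I}^n)$ satisfies $\mathsf T(R,u)\asymp\mathsf n(R,u)\asymp R^{(2n+3)/(n+1)}$ as $R\to\infty$.*
2. *Every solution of $(\mathrm P_{\rm II}^n)$ satisfies $\mathsf T(R,w)=O(R^{2+1/n})$.*
3. *Give $u^{(i)}$ weight $i+2$. Let $G$ be any differential polynomial in $u$ of weight at most $2n+1$, with coefficients holomorphic in $D$. Then $\mathcal L_{n+1}[u]=G$ has the Painlevé property if and only if the single balance $u\sim(z-\zeta)^{-2}$ passes the test.*

Some hypothesis on $f$ is needed in Theorem A. Take $x_1'=x_2$, $x_2'=x_1^2+z^2$ with weights $(1,2)$. Then $f=(x_2,0)$ has no balances, so (b) and (c) hold, but $u''=u^2+z^2$ is well known not to have the Painlevé property. I do not know whether (N2) can be dropped when (S) holds, or whether (T3) is always redundant.

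**Method.** A lower pole splits into simpler poles, and Levi's extension theorem carries meromorphy back from these to the lower pole. We then continue any solution along a segment in steps whose lengths are bounded below by a harmonic series. The rescaling is that of Painlevé's $\alpha$-method and of [St]. Approximate first integrals are standard in the planar case [FH, K], and extension theorems of Hartogs type are used for autonomous systems in [AvM].

## 2. The truncated system

Put $F_i^\varepsilon(X,z)=\varepsilon^{p_i+1}F_i(\varepsilon^{-1}\cdot X,z)$. This is polynomial in $(X,\varepsilon)$, and $F^0=f$.

**Lemma 1.** *Assume (N1).*

1. *There are finitely many balances.*
2. *If a solution of (E) is a convergent Puiseux series in $T=z-\zeta$, then either it is holomorphic at $\zeta$, or $T\cdot x$ tends to a balance. In particular, the type of every pole is a balance.*
3. *Every rational solution of the truncated system in $\mathcal N$ tends to $0$ at infinity.*
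4. *If (N2) and (T1) hold, every solution of the truncated system in $\mathcal N$ is rational.*

Part 2 is a variant of [C1, Thm. 2.9].

*Proof.* (1) Each $H_j$ is constant on the solution $t^{-1}\cdot c$, so every balance lies in $\mathcal N$. Suppose there are balances $c_\nu$ with $\|c_\nu\|\to\infty$. The points $b_\nu=\|c_\nu\|^{-1}\cdot c_\nu\in\mathcal N$ satisfy $\|b_\nu\|=1$ and $f(b_\nu)=-Pb_\nu/\|c_\nu\|\to0$. This contradicts (N1). So the balances form a bounded algebraic set, which is finite.

(2) A bounded Puiseux solution has a finite limit, so it is holomorphic by the existence and uniqueness theorem. Otherwise there is a rational $q>0$ such that $Y=T^q\cdot x$ tends to some $b\neq0$. Then $TY'\to0$ and
$$TY'=qPY+T^{1-q}F^{T^q}(Y,z).$$
The derivative of $H_j(x)$ is $\sum g_i\partial_iH_j$, which has weight at most $h_j$ and is therefore $O(T^{-qh_j})$. So the coefficient $H_j(b)$ of $T^{-qh_j}$ in $H_j(x)$ vanishes, and $b\in\mathcal N$. If $q<1$ the displayed equation gives $Pb=0$, and if $q>1$ it gives $f(b)=0$. Both are impossible. Thus $q=1$ and $b$ is a balance.

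(3) For $y\not\equiv0$, choose $q\in\mathbb Q$ such that $Y=t^q\cdot y$ tends to some $b\ne0$ as $t\to+\infty$. Then $b\in\mathcal N$ and $qPY+t^{1-q}f(Y)=tY'\to0$. Since $f(b)\ne0$, we get $q\ge1$.

(4) Consider any branch of the algebraic solution $y$ at a finite singular point $t_0$, and put $T=t-t_0$. By (2), $Y=T\cdot y$ tends to a balance, and $TY'=PY+f(Y)$. Suppose $Y$ has a term with non-integer exponent, and let $vT^\kappa$ be the lowest one. Comparing coefficients gives $Kv=\kappa v$, contrary to (T1). So $y$ has no finite branch point and is rational. ∎

**Lemma 2.** *Assume (N1). If $1$ is never an exponent and a homogeneous polynomial $q$ of weight $2$ is positive at all balances, then (T3) holds.*

*Proof.* Let $y$ be a rational solution of the truncated system, of type $c$ at infinity, with poles $t_j$ of types $c_j$. At each pole $(1-K)a_1=0$, so $a_1=0$. Hence $q(y)=\sum q(c_j)(t-t_j)^{-2}$, and so $q(c)=\sum q(c_j)$. Thus $c\succ c'$ implies $q(c)>q(c')$. ∎

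**Proposition 3.** *Suppose that every irreducible component $\Lambda$ of $\mathcal N$ of dimension $d\ge1$ carries commuting rational vector fields $V_1=f,V_2,\dots,V_d$ that are generically independent and homogeneous of nonzero degrees. Then (N2) holds.*

*Proof.* The Euler field $\mathcal E=\sum p_ix_i\partial_i$ is tangent to $\Lambda$, and $[\mathcal E,V_j]=d_jV_j$ with $d_j\ne0$. Write $\mathcal E=-\sum d_jt_jV_j$ with rational functions $t_j$ on $\Lambda$. The commutation relations give $V_it_j=\delta_{ij}$. So $t_1,\dots,t_d$ is a transcendence basis of $\mathbb C(\Lambda)$, and there are nonzero polynomials $A_i$ with $A_i(x_i,t_1,\dots,t_d)=0$ on $\Lambda$.

The solution $y$ starting at a generic $a\in\Lambda$ therefore satisfies the nontrivial relation
$$A_i\big(y_i(t),t_1(a)+t,t_2(a),\dots,t_d(a)\big)=0.$$
These relations have bounded degree in $(y_i,t)$. Normalizing their coefficient vectors and passing to a limit gives a nontrivial relation for every $a\in\Lambda$. ∎

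The proposition applies when $m=2J$, the $H_j$ are in involution, their Hamiltonian fields are homogeneous of nonzero degrees and include $f$, and the $dH_j$ are generically independent on each component of $\mathcal N$.

In particular, (N) holds for every planar Hamiltonian $f$ satisfying (S). This covers $\mathrm P_{\rm I},\mathrm P_{\rm II},\mathrm P_{\rm IV}$, where $r=4,2,1$. Taking $I_1$ to be the full Hamiltonian, Theorem C recovers the bounds $5/2,3,4$.

## 3. Stable poles

Assume (N1) throughout this section. The substitution $X(t)=\varepsilon\cdot x(\zeta+\varepsilon t)$ turns (E) into
$$dX/dt=F^\varepsilon(X,\zeta+\varepsilon t).\tag{3}$$
For $\varepsilon=0$ this is the truncated system. The family (3) is invariant under the rescalings
$$X(t)\mapsto\lambda\cdot X(t_0+\lambda t),\qquad(\zeta,\varepsilon)\mapsto(\zeta+\varepsilon t_0,\lambda\varepsilon).\tag{4}$$

Fix $\zeta_0\in D$. Let $y$ be a meromorphic solution of the truncated system, and let $t_*$ be a regular point of $y$. The *solutions near $y$* are the germs at $t_*$ of solutions of (3) whose parameter $(X(t_*),\zeta,\varepsilon)$ is sufficiently close to $(y(t_*),\zeta_0,0)$. They continue along any given path avoiding the poles of $y$, and depend holomorphically on the parameter. Both this continuation and (4) act on parameters by local biholomorphisms.

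Call $y$ *stable at $t_0$* if there is an open disc containing $t_0$ to which all solutions near $y$ extend meromorphically. Here $t_*$ is taken in the disc. Its choice does not matter, and the disc may be shrunk. Regular points are stable. Call a balance $c$ *stable* if $y_c(t)=t^{-1}\cdot c$ is stable at $0$.

"Meromorphic on a closed disc" will mean meromorphic on a neighbourhood of it. We use the standard fact that a germ which continues meromorphically along every segment from its base point to a point of a convex domain containing that base point is meromorphic on the domain.

**Lemma 4.** *If $y$ is meromorphic on a closed disc $Q\ni t_*$ and stable at each pole in $Q$, then all solutions near $y$ are meromorphic on $Q$.*

*Proof.* Let $t\in Q$. Subdivide $[t_*,t]$ at regular points so that each piece lies in a disc as in the definition of stability. A solution near $y$ is meromorphic on the first disc and is close to $y$ at the first subdivision point. Hence it is meromorphic on the second disc, and so on. The same chain of discs serves for all segments $[t_*,t']$ with $t'$ near $t$. By compactness, finitely many chains serve for all endpoints in a slightly larger disc. ∎

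The next lemma is a form of E. E. Levi's extension theorem, with its classical proof. In it, and in the counting arguments that use it, poles are counted with multiplicity and summed over the components.

**Lemma 5.** *Let $\Omega$ be a polydisc. Let $X(t,\omega)$ be holomorphic for $\omega\in\Omega$ and for $t$ in the sector $\rho_1<|t|<\rho_2$, $|\arg t|<3\pi$, of the Riemann surface of the logarithm. Let $\rho_1<\rho<\rho_2$. Suppose that the germ of $X(\cdot,\omega)$ at $\rho$ extends meromorphically to $|t|\le\rho$ for all $\omega$ in a nonempty open subset of $\Omega$.*

*Then it does so for all $\omega\in\Omega$. The number of poles is bounded, and it equals its maximum on a dense open subset of $\Omega$.*

*Proof.* The identity $X(te^{2\pi i},\omega)=X(t,\omega)$ holds for an open set of $\omega$, hence for all $\omega$. So each component is a Laurent series $\sum\varphi_k(\omega)t^k$ with holomorphic coefficients. It extends with exactly $\mu$ poles if and only if its negative part is rational of degree $\mu$. By Kronecker's theorem, this means that the Hankel matrix $(\varphi_{1-i-j}(\omega))_{i,j\ge1}$ has rank $\mu$.

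The sets $\{\operatorname{rank}\le\mu\}$ are analytic. By Baire's theorem one of them has an interior point, so it equals $\Omega$. For the least such $\mu$, the rank equals $\mu$ off a proper analytic subset. ∎

For each balance $c$, choose a small polydisc $\Omega_c$ about $(c,\zeta_0,0)$ such that the solutions with $(X(1),\zeta,\varepsilon)\in\Omega_c$ are holomorphic on $\frac12<|t|<2$, $|\arg t|<3\pi$. Lemmas 4 and 5 give the following criterion.

> $(*)$ The balance $c$ is stable if and only if the solutions in some nonempty open subset of $\Omega_c$ are meromorphic on $|t|\le1$. In that case all solutions in $\Omega_c$ are.

**Lemma 6.**

1. *If (E) has the Painlevé property, every balance is stable.*
2. *If $c$ is stable, every pole of type $c$ of a solution of the truncated system is stable.*
3. *If a rational solution of the truncated system has type $c$ at infinity and all its poles are stable, then $c$ is stable.*
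4. *A principal balance that passes the test is stable.*

*Proof.* (1) Apply $(*)$ to the open set $\varepsilon\ne0$.

(2) Let $y$ have a pole of type $c$ at $t_0$. For small $\lambda$, the solution $\lambda\cdot y(t_0+\lambda t)$ belongs to the open set $\Omega_c$. Apply $(*)$ and undo the rescaling (4).

(3) For large $\lambda$, the solution $\lambda\cdot y(\lambda t)$ belongs to $\Omega_c$, and its poles are stable. By Lemma 4, the solutions near it are meromorphic on $|t|\le1$. Apply $(*)$.

(4) Choose an eigenbasis $v_1=Pc,v_2,\dots,v_m$ with eigenvalues $\kappa_1=-1,\kappa_2,\dots,\kappa_m$. With $T=t-t_0$ and $Y=T\cdot X$, equation (3) becomes
$$TY'=PY+F^{\varepsilon T}(Y,\zeta+\varepsilon t_0+\varepsilon T).$$
Seek $Y=c+\sum a_kT^k$, prescribing the $v_j$-component $\alpha_j$ of $a_{\kappa_j}$ for $j\ge2$. For $\varepsilon\ne0$ the recursion is a rescaling of (1), so its compatibility conditions hold. Inductively, these conditions and the $a_k$ are holomorphic in $(t_0,\alpha,\zeta,\varepsilon)$. So the conditions also hold at $\varepsilon=0$.

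Take an integer $M\geq1$ larger than all $\kappa_j$, and write $Y=c+\sum_{k\le M}a_kT^k+T^MW$. The equation becomes $TW'+(M-K)W=T\,\Phi(T,W)$, with $\Phi$ holomorphic in all variables and parameters. For $|T|$ small, the map
$$W\mapsto T\int_0^1\sigma^{M-K}\Phi(\sigma T,W(\sigma T))\,d\sigma$$
is a contraction of the unit ball of bounded holomorphic functions. This gives a holomorphic family of solutions $X(t;t_0,\alpha,\zeta,\varepsilon)$, meromorphic on a fixed disc about $0$.

At $(t_0,\alpha,\zeta,\varepsilon)=(0,0,\zeta_0,0)$ the solution is $y_c$. Its derivatives with respect to $t_0,\alpha_2,\dots,\alpha_m$ there are the vectors $t^{-1}\cdot(t^{\kappa_j}v_j)$, $1\le j\le m$, which are independent for $t\neq0$. By the inverse function theorem, the family contains all solutions near $y_c$. ∎

From now on, "all balances are stable" means that they are stable for every $\zeta_0\in D$.

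**Proposition 7.** *If all balances are stable, then (T1), (T2), (T3) and the conclusions of Theorem B hold.*

*Proof.* Fix a balance $c$. Near its zero $(c,0,\zeta_0)$, consider the vector field
$$\dot Y=PY+F^T(Y,\zeta+T),\qquad\dot T=T,\qquad\dot\zeta=0.$$
The orbit through $(a,\varepsilon,\zeta)$ is $Y(s)=e^s\cdot X(e^s)$, $T(s)=\varepsilon e^s$, where $X$ solves (3) with $X(1)=a$. By $(*)$, the time-$2\pi i$ map is the identity. Hence $e^{2\pi iK}$ is the identity, so $K$ is diagonalizable with integer eigenvalues.

We linearize by Cartan–Bochner averaging. Let $v_j^*$ be the basis dual to $v_j$, and define functions of the initial point by
$$\xi_j=\frac1{2\pi}\int_0^{2\pi}e^{-i\kappa_j\theta}\,v_j^*\big(Y(i\theta)-c\big)\,d\theta .$$
Periodicity gives $\dot\xi_j=\kappa_j\xi_j$. On $T=0$, the function $\xi_j$ is independent of $\zeta$ and equals $v_j^*(Y-c)+O(|Y-c|^2)$. So $(\xi,T,\zeta)$ are local coordinates, and solving for $Y$ gives $\Psi$ and (2).

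If some $\kappa_j$ were $0$, the $\xi_j$-axis in $T=0$ would consist of balances, contrary to Lemma 1(1). This proves (T1).

Now set $\alpha_j=0$ in (2) whenever $\kappa_j<0$. We obtain Laurent solutions with
$$a_k=\sum_{\kappa_j=k}\alpha_jv_j+(\text{a polynomial in the }\alpha_j\text{ with }0<\kappa_j<k).$$
By induction on $k$, every solution of the first $k-1$ equations (1) is the beginning of one of these series. So $c$ passes the test.

It remains to prove (T3). Let $\mu(c)\ge1$ be the maximal number of poles in $|t|\le1$ of a solution in $\Omega_c$. By Lemma 5, it is attained on a dense open set. Let $y$ be a rational solution of type $c$ at infinity, with distinct poles $t_j$ of types $c_j$. After rescaling, $y$ belongs to $\Omega_c$ and all $|t_j|<1$.

For small $\lambda>0$, the solution $\lambda\cdot y(t_j+\lambda t)$ belongs to $\Omega_{c_j}$. So a generic solution near $y$ has exactly $\mu(c_j)$ poles in $|t-t_j|\le\lambda$. By continuous dependence, it has no other poles in $|t|\le1$. Therefore $\mu(c)=\sum_j\mu(c_j)$, and $c\succ c'$ implies $\mu(c)>\mu(c')$. ∎

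**Proposition 8.** *Assume either (b), or (c) together with (N2). Then all balances are stable.*

*Proof.* In case (b), apply Lemma 6(1) and Proposition 7 with $g=0$. This shows that (T1)–(T3) hold in both cases.

Let $c$ be a lower balance. We claim that some rational solution of type $c$ at infinity has at least two distinct poles.

By (T1), $c$ is a hyperbolic zero of $\dot Y=PY+f(Y)$ with at least two negative eigenvalues. Its local stable manifold has real dimension at least $4$, so it contains a point $Y(0)$ outside the complex curve $\mathbb C^*\cdot c$. The function $y(t)=t^{-1}\cdot Y(\log t)$ solves the truncated system for $t\ge1$, and $t\cdot y(t)\to c$.

This solution is rational. Under (N2), this follows from Lemma 1(4), because $y\to0$ forces $H_j(y)=0$. In case (b), $y$ is meromorphic on $\mathbb C$, and the linearization in Proposition 7 shows that it is holomorphic at infinity.

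Since $y\not\equiv0$ and $y(\infty)=0$, it has a pole $t_1$. If this were its only pole, $(t-t_1)\cdot y$ would be entire by Lemma 1(2), hence equal to $c$. Then $Y(0)=y(1)\in\mathbb C^*\cdot c$, contrary to our choice. This proves the claim.

Now suppose that some balance $c$ is unstable. By (T2) and Lemma 6(4), it is lower. By the claim and Lemma 6(2),(3), there is an unstable $c'$ with $c\succ c'$. There are finitely many balances, so repeating this step produces a cycle, contrary to (T3). ∎

Theorem B follows from Lemma 6(1) and Propositions 7 and 8.

## 4. Global continuation

**Proposition 9.** *Assume (N). If all balances are stable, then (E) has the Painlevé property.*

*Proof.* By Proposition 7 and Lemmas 1 and 6(2), every solution of the truncated system in $\mathcal N$ is rational, tends to $0$ at infinity, and has only stable poles. Fix a segment $Z=[z_0,z_1]\subset D$, and put
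$$B_\delta=\{a:\ \|a\|\le1,\ |H_j(a)|\le\delta\text{ for all }j\}.$$

*Step 1: a uniform return.* We claim that there are $\delta,C>0$ with the following property. For $a\in B_\delta$, $\zeta\in Z$ and $|\varepsilon|\le\delta$, there is a real $\tau\ge1$ such that the solution of (3) with $X(0)=a$ is meromorphic on $|t|\le\tau$ and
$$\|X(\tau)\|\le1,\qquad|H_j(X(\tau))-H_j(a)|\le C|\varepsilon|.\tag{5}$$

Take $(a_*,\zeta_*)\in B_0\times Z$, and let $y$ solve the truncated system with $y(0)=a_*$. Choose a regular point $\tau\ge1$ with $\|y(\tau)\|<1$. By Lemma 4, for $(a,\zeta,\varepsilon)$ near $(a_*,\zeta_*,0)$ the solution is meromorphic on $|t|\le\tau$. Its value $X(\tau)$ is holomorphic in these parameters, and $\|X(\tau)\|<1$. The holomorphic function $H_j(X(\tau))-H_j(a)$ vanishes when $\varepsilon=0$, so (5) holds on a smaller neighbourhood.

Finitely many such neighbourhoods cover $B_0\times Z\times\{0\}$. By compactness, they cover $B_\delta\times Z\times\{|\varepsilon|\le\delta\}$ for small $\delta$. This proves the claim.

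*Step 2: iteration.* Let $x$ be a solution holomorphic at $z_0$, and put $\zeta_0=z_0$. Choose a positive multiple $\varepsilon_0$ of $z_1-z_0$ so small that $|\varepsilon_0|\le\delta$ and $\varepsilon_0\cdot x(z_0)\in B_\delta$.

Suppose $x$ has been continued to $\zeta_\nu\in Z$, with $\varepsilon_\nu\cdot x(\zeta_\nu)\in B_\delta$. Step 1 continues it meromorphically along the segment to $\zeta_{\nu+1}=\zeta_\nu+\tau_\nu\varepsilon_\nu$. The point $b=\varepsilon_\nu\cdot x(\zeta_{\nu+1})$ satisfies $\|b\|\le1$ and $|H_j(b)|\le\delta+C|\varepsilon_\nu|$. Put
$$\theta=\frac{\delta}{\delta+C|\varepsilon_\nu|},\qquad\varepsilon_{\nu+1}=\theta\varepsilon_\nu .$$
Since $h_j\ge1$, we have $\varepsilon_{\nu+1}\cdot x(\zeta_{\nu+1})=\theta\cdot b\in B_\delta$. Moreover
$$\frac1{|\varepsilon_\nu|}=\frac1{|\varepsilon_0|}+\frac{C\nu}{\delta}.$$
The steps have length at least $|\varepsilon_\nu|$, and $\sum|\varepsilon_\nu|$ diverges. So after finitely many steps we pass $z_1$.

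Thus every solution extends meromorphically to every disc in $D$ centred at one of its regular points. It therefore continues along every path in $D$, and the monodromy theorem finishes the proof. ∎

**Proof of Theorem A.** By Lemma 6(1) and Proposition 9, (a) is equivalent to the stability of all balances. By Propositions 7 and 8, so is (c), and (b) implies it.

Conversely, suppose all balances are stable. Then (T2) holds by Proposition 7. Restricting to $\varepsilon=0$ shows that all balances are also stable for the system with $g=0$. Proposition 9 for that system gives (b). The last assertion of the theorem is Lemma 2. ∎

## 5. Proof of Theorem C

We repeat the iteration with a smaller error term. Put
$$\hat F_i(X,\eta,\varepsilon)=\varepsilon^{p_i+1}F_i(\varepsilon^{-1}\cdot X,\varepsilon^{-r}\eta),\qquad\hat I_j(X,\eta,\varepsilon)=\varepsilon^{h_j}I_j(\varepsilon^{-1}\cdot X,\varepsilon^{-r}\eta).$$
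These are polynomials, and they reduce to $f_i$ and $H_j$ at $\eta=\varepsilon=0$. With $\eta=\varepsilon^r\zeta$, equation (3) reads
$$dX/dt=\hat F(X,\eta+\varepsilon^{r+1}t,\varepsilon),\qquad X(0)=a.$$
By hypothesis, the $t$-derivative of $\hat I_j(X,\eta+\varepsilon^{r+1}t,\varepsilon)$ is $\varepsilon^{r+1}$ times a polynomial in the same arguments.

Let $a_*\in\mathcal N$ with $\|a_*\|\le1$. By Theorem A and Lemma 1, the solution $y$ of the truncated system with $y(0)=a_*$ is rational and tends to $0$. Choose $\tau\ge1$ with $\|y(\tau)\|<1$, and choose $\rho\ge\tau+1$ with no pole on $|t|=\rho$. Join $0$ to $\tau$ and to $\rho$ by paths avoiding the poles.

The solutions with $\varepsilon\ne0$ are meromorphic on $\mathbb C$, so Lemma 5 applies on a polydisc about $(a,\eta,\varepsilon)=(a_*,0,0)$. On a smaller polydisc there are constants $C,M$ such that:

- **(i)** $\|X(\tau)\|\le1$, and both $\hat I_j$ and $\eta+\varepsilon^{r+1}t$ change by at most $C|\varepsilon|^{r+1}$ between $t=0$ and $t=\tau$;
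- **(ii)** $X$ has at most $M$ poles in $|t|\le\rho$;
- **(iii)** $|X_i(t)|\le C\max\{1,\operatorname{dist}(t,\text{poles})^{-1}\}^M$ for $|t|\le\rho$.

For (i), integrate along the chosen path. For (iii), note that $X_i$ is uniformly bounded on $|t|=\rho$, and apply the maximum principle to $X_i\prod_k(t-t_k)$, where the $t_k$ are its poles in the disc.

By compactness, there is $\delta\in(0,1]$ such that finitely many of these polydiscs cover
$$\hat B=\{(a,\eta,\varepsilon):\ \|a\|\le1,\ |\eta|\le\delta,\ |\varepsilon|\le\delta,\ |\hat I_j(a,\eta,\varepsilon)|\le\delta\text{ for all }j\}.$$
So on $\hat B$ the constants are uniform and $\tau$ is bounded. Choose $A>0$ such that $(1+Cs/\delta)^{r+1}\le1+As$ for $0\le s\le1$.

Fix a solution $x$ and a regular point $\zeta_0$. Choose $|\varepsilon_0|>0$ so small that $(\varepsilon_0\cdot x(\zeta_0),\varepsilon_0^r\zeta_0,\varepsilon_0)\in\hat B$ for every value of $\arg\varepsilon_0$. Define
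$$\zeta_{\nu+1}=\zeta_\nu+\tau_\nu\varepsilon_\nu,\qquad\varepsilon_{\nu+1}=\theta_\nu\varepsilon_\nu,\qquad\theta_\nu=(1+A|\varepsilon_\nu|^{r+1})^{-1/(r+1)}.$$
Then $\theta_\nu(\delta+C|\varepsilon_\nu|^{r+1})\le\delta$. By (i) and homogeneity, $(\varepsilon_\nu\cdot x(\zeta_\nu),\varepsilon_\nu^r\zeta_\nu,\varepsilon_\nu)$ stays in $\hat B$ for all $\nu$.

Since $|\varepsilon_\nu|^{-(r+1)}=|\varepsilon_0|^{-(r+1)}+A\nu$, for $\nu\ge1$ we have
$$|\varepsilon_\nu|\asymp\nu^{-1/(r+1)},\qquad|\zeta_\nu-\zeta_0|\asymp\nu^{r/(r+1)},$$
uniformly in $\arg\varepsilon_0$.

Put $\ell(z)=(1+|z|)^{-1/r}$. Every $z\in\mathbb C$ lies on a segment $[\zeta_\nu,\zeta_{\nu+1}]$ for some direction, and then $|\varepsilon_\nu|\asymp\ell(z)$. The disc of radius $|\varepsilon_\nu|$ about $z$ corresponds to a subset of $|t|\le\rho$. Let $d(z)$ be the distance from $z$ to the poles of $x$. From (ii), with a finite covering, and from (iii), we obtain
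$$\#\{\text{poles in }|z'-z|\le L\,\ell(z)\}\le C_L\quad\text{for each fixed }L,\tag{6}$$
$$|x_i(z)|\le C\,\ell(z)^{-p_i}\max\{1,\ell(z)/d(z)\}^M.\tag{7}$$

The disc $|z|\le R$ is covered by $O(R^{2+2/r})$ discs of radius $\ell(R)$ centred in it. So (6) gives $\mathsf n(R,x_i)=O(R^{2+2/r})$.

On $|z|=R$, (7) gives
$$\log^+|x_i(z)|\le O(\log R)+M\sum_k\log^+\frac{\ell(R)}{|z-z_k|},$$
where the $z_k$ are the poles. By (6), only $O(R/\ell(R))$ terms are nonzero somewhere on the circle. Each has arc-length integral $O(\ell(R))$. Hence $\mathsf m(R,x_i)=O(\log R)$, and the bound on $\mathsf T$ follows. ∎

## 6. Proof of Theorem D

Write $(\mathrm P_{\rm I}^n)$ as a system for $x=(u,\dots,u^{(2n-1)})$, with weights $2,\dots,2n+1$ and $r=2n+2$. Write $(\mathrm P_{\rm II}^n)$ as a system for $x=(w,\dots,w^{(2n-1)})$, with weights $1,\dots,2n$ and $r=2n$.

For $j\geq 1$, the polynomial $\mathcal L_j$ is homogeneous of weight $2j$, with linear term $-4u^{(2j-2)}$. Its term without derivatives is $\gamma_ju^j$, where $\gamma_0=1$ and $(j+1)\gamma_{j+1}=-(8j+4)\gamma_j$. Since $\gamma_j\ne0$, both truncated systems satisfy (S), and hence (N1).

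### 6.1 First integrals

Let $\lambda$ be an indeterminate of weight $2$, and put
$$\mathcal D=\partial^3-(\lambda+8u)\partial-4u',\qquad Q[U]=(\lambda+8u)U^2+U'^2-2UU'',\qquad U_n=\sum_{j=0}^n\mathcal L_j\lambda^{n-j}.$$
Direct differentiation gives $Q[U]'=-2U\,\mathcal DU$, and the recursion gives $\mathcal DU_n=\mathcal L_{n+1}'$.

For $(\mathrm P_{\rm I}^n)$, take $U=U_n$. Then $Q[U]'=8U$.

For $(\mathrm P_{\rm II}^n)$, take $U=U_n-z$. The factorization
$$\partial^3-8u\partial-4u'=(\partial-2w)\,\partial\,(\partial+2w)$$
shows that this operator annihilates $\mathcal L_n-z$. Hence $\mathcal DU=\lambda$ and $Q[U]'=-2\lambda U$.

In both cases, use the equation to express $Q[U]$ as a polynomial in $(x,z,\lambda)$:
$$Q[U]=\lambda^{2n+1}+\sum_{j=1}^{2n+1}I_j(x,z)\lambda^{2n+1-j}.$$
Then $I_j$ has weight at most $h_j=2j$, and the formulas for $Q[U]'$ show that $I_j'$ has weight at most $h_j-r$.

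Let $H_j$ be the part of $I_j(x,0)$ of weight $2j$. Some $H_j$ vanish identically, which is harmless. Taking top-weight parts at $z=0$ shows that the $H_j$ are first integrals of the truncated system. It also shows that they are the non-leading coefficients of $Q[U_n]$ computed along that system.

### 6.2 Verification of (N2)

We use the classical Dubrovin equations. The functions $u$ that arise are the rational KdV potentials of [AMM].

Along a solution in $\mathcal N$ we have $Q[U_n]=\lambda^{2n+1}$. Write $U_n=\lambda^{n-d}V$, where $V$ is monic of degree $d$ and $V_0=V|_{\lambda=0}\not\equiv0$. Then $Q[V]=\lambda^{2d+1}$. If $d=0$, then $u=0$.

Let $d\ge1$. Work on a small disc on which the roots $\mu_i(t)$ of $V$ are holomorphic, nonzero and of constant multiplicity. Setting $\lambda=\mu_i$ gives
$$\big(V'|_{\lambda=\mu_i}\big)^2=\mu_i^{2d+1}\ne0,$$
so the roots are simple. Choose $\sigma_i$ with $\sigma_i^{-2}=\mu_i$ and $V'|_{\lambda=\mu_i}=\sigma_i^{-2d-1}$. Put $\Pi_i=\prod_{k\ne i}(\mu_i-\mu_k)$. Since $V'|_{\lambda=\mu_i}=-\mu_i'\Pi_i$, we get $2\sigma_i^{2d-2}\sigma_i'=1/\Pi_i$. Lagrange interpolation now gives
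$$\frac{2}{2k-1}\Big(\sum_i\sigma_i^{2k-1}\Big)'=\sum_i\frac{\mu_i^{d-k}}{\Pi_i}=\begin{cases}1,&k=1,\\0,&2\le k\le d,\\-1/V_0,&k=d+1.\end{cases}\tag{8}$$

So the first $d$ odd power sums of the $\sigma_i$ are affine in $t$. Their Jacobian with respect to $\sigma$ is a nonzero multiple of the Vandermonde determinant of the distinct numbers $\sigma_i^2$. Hence the $\sigma_i$ are algebraic functions, and so is $u=\frac14\sum\mu_i$. This proves (N2) for $(\mathrm P_{\rm I}^n)$.

For $(\mathrm P_{\rm II}^n)$, write $w=-\psi'/\psi$, so that $\psi''=2u\psi$. The identity $Q[V]|_{\lambda=0}=0$ says that $\sqrt{V_0}$ solves this linear equation. A second solution is $\sqrt{V_0}\int dt/V_0$. It is algebraic by (8), or trivially if $d=0$. So $w$ is algebraic, and (N2) holds here too.

### 6.3 The upper bounds and part 3

All local solutions of both hierarchies extend meromorphically to $\mathbb C$ ([DSS]; for the first hierarchy, already [Sh3]). Theorem C therefore gives part 2 and the upper bounds in part 1.

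For part 3 we use [C1, Thm. 4.1 and the formula preceding it]. The balances of $\mathcal L_{n+1}[u]=0$ are $u\sim\frac12k(k+1)T^{-2}$ for $1\le k\le n$. The exponents of the $k$-th balance are
$$2,4,\dots,2n-2k;\qquad 2k+3,2k+5,\dots,2n+1;$$
$$2n+4,2n+6,\dots,2n+2k+2;\qquad-1,-3,\dots,1-2k.$$
Thus (T1) holds, $1$ is never an exponent, and only $k=1$ is principal. The polynomial $u$ has weight $2$ and is positive at every balance, so (T3) holds. Part 3 follows from Theorem A.

### 6.4 The lower bound in part 1

Let $u$ solve $(\mathrm P_{\rm I}^n)$. By §6.1, $I_{n+2}'=8\mathcal L_1=-32u$, so $u$ has no residues. By Lemma 1, its principal parts are therefore $b_k(z-z_k)^{-2}$, with the $b_k$ in a finite set.

Put $\ell=R^{-1/(2n+2)}$, so that $R^2/\ell^2=R^{(2n+3)/(n+1)}$. Suppose, for a contradiction, that
$$\mathsf n(R,u)=o(R^2/\ell^2)$$
along a sequence $R\to\infty$. All limits below are taken along this sequence. Write
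$$u=h+\sum_{|z_k|<R}\frac{b_k}{(z-z_k)^2}=h+S_{\rm near}+S_{\rm far}.$$
Here $h$ is holomorphic in $|z|<R$, and $S_{\rm near}(z)$ collects the terms with $|z-z_k|\le\ell$. Let $\mathcal A=\{R/4<|z|<R/2\}$.

*Near terms.* Let $z\in\mathcal A$. By (6), some circle about $z$, of radius between $2\ell$ and $3\ell$, has distance at least a fixed multiple of $\ell$ from all poles. On this circle $u=O(\ell^{-2})$, by (7). Subtract the principal parts at the boundedly many poles inside it, and apply the maximum principle. Those at distance more than $\ell$ from $z$ contribute $O(\ell^{-2})$ at $z$. Hence
$$|u-S_{\rm near}|\le C\ell^{-2}\quad\text{on }\mathcal A.\tag{9}$$

*Far terms.* The Beurling transform is an isometry of $L^2(\mathbb C)$ [A, Ch. V]. It sends the indicator $\chi_k$ of the disc $|z-z_k|\le\ell$ to $-\ell^2(z-z_k)^{-2}(1-\chi_k)$. By (6), these discs have bounded overlap. Hence
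$$\|\ell^2S_{\rm far}\|_{L^2}^2=\Big\|\sum_{|z_k|<R}b_k\chi_k\Big\|_{L^2}^2\le C\ell^2\,\mathsf n(R,u)=o(R^2).\tag{10}$$

*A holomorphic limit.* By (9) and (10), the holomorphic functions $\ell^2h(R\xi)$ are bounded in $L^2$ on $\frac14<|\xi|<\frac12$. By the mean value inequality and the maximum principle, they are locally bounded on $|\xi|<\frac12$. Pass to a subsequence that converges to a holomorphic function $\varphi$ on this disc.

Choose $L\to\infty$ so slowly that $L\ell=o(R)$ and $L^2\ell^2\,\mathsf n(R,u)=o(R^2)$. Let $\mathcal B$ be the union of the discs $|z-z_k|\le L\ell$ with $|z_k|<R$. Its area is $o(R^2)$, and $S_{\rm near}=0$ outside it. Together with (10), this shows that $\ell^2u(R\xi)\to\varphi(\xi)$ in measure on $\frac14<|\xi|<\frac12$.

*The contradiction.* For $z\in\mathcal A\setminus\mathcal B$, (7) gives $|u|\le C\ell^{-2}$ on the disc of radius $L\ell/2$ about $z$. Cauchy's estimates then give $\ell^{2+i}u^{(i)}(z)=O(L^{-i})$. Multiplying $(\mathrm P_{\rm I}^n)$ by $\ell^{2n+2}=1/R$, we obtain
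$$\gamma_{n+1}\big(\ell^2u(z)\big)^{n+1}=-4z/R+O(1/L)\qquad\text{on }\mathcal A\setminus\mathcal B.$$
Therefore $\gamma_{n+1}\varphi(\xi)^{n+1}=-4\xi$ on the annulus, and hence on the whole disc. This is impossible, because $n+1\ge2$ and the right side has a simple zero.

So $\mathsf n(R,u)\ge cR^{(2n+3)/(n+1)}$ for some $c>0$ and all large $R$. Since $\mathsf T(R,u)\ge\mathsf n(R/2,u)\log2$ for $R\geq2$, the same lower bound, with a smaller constant, holds for $\mathsf T(R,u)$. This completes the proof of Theorem D. ∎
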